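\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{A Simple Construction of Optimal Systematic Rank-Modulation Codes
for DNA Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A ranking of the $\ell$-grams over a $q$-ary alphabet is feasible if
  it is their ranking by frequency in some cyclic string. Beeri and
  Schwartz proved that, for all $q\geq 3$ and $\ell\geq 2$, there are
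  $q^\ell-q^{\ell-1}+1$ $\ell$-grams on which a feasible ranking can be
  prescribed at will. We give a short, self-contained proof in which the
  encoder is a single formula. All ties, for all messages, are broken by
  one fixed vector, written down digit by digit in the manner of a magic
  square. The proof works for every spanning tree of the De Bruijn
  graph, Hamiltonian paths included, and lowers the general bound on the
  string length from $q^{5\ell}$ to $q^{4\ell+1}$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} density of DNA makes it an attractive medium for
archival storage, and working prototypes have been
built~\cite{ChuGaoKos12,Gol13}. When a long molecule is read by
\emph{shotgun sequencing}, one observes only a collection of short
fragments. This was modeled in~\cite{KiaPulMil16} by a channel whose
output is a noisy version of the \emph{profile vector} of the stored
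string, which lists the number of occurrences of every $\ell$-gram.

One way of coping with the noise, proposed in~\cite{KiaPulMil16}, is
\emph{rank modulation}, a scheme also used for flash
memories~\cite{JiaMatSchBru09}. The message is carried by the relative
order of the counts. The encoder of~\cite{KiaPulMil16} writes it on the
edges of a De Bruijn graph that lie outside a Hamiltonian cycle and a
loop, and solves linear equations for the remaining edges. Only some of
the counts are ranked, so ties involving the others do no harm. Rankings
of \emph{all} the counts were studied in~\cite{RavSchYaa19}, where those
realized by a string are called \emph{feasible} permutations. The codes
constructed there have vanishing rate when the alphabet size $q$ is
fixed and $\ell\to\infty$.

A non-vanishing rate was achieved by Beeri and
Schwartz~\cite{BeeSch22}.\footnote{Statement numbers in~\cite{BeeSch22},
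and all comparisons with it, refer to its arXiv version.} Their main
theorem~\cite[Th.~18]{BeeSch22} shows, for all $q\geq 3$ and
$\ell\geq 2$, that if one takes all but one of the edges of a
Hamiltonian cycle in the De Bruijn graph, then every ranking of the
remaining $q^\ell-q^{\ell-1}+1$ edges extends to a feasible permutation.
The resulting systematic codes are optimal, and the strings have length
at most $q^{5\ell}$. The difficulty lies in the ties that appear when
the linear equations are solved. To remove them, \cite{BeeSch22} invokes
a theorem of Becher and Heiber~\cite{BecHei11} on extending De Bruijn
sequences, derives from it an auxiliary cycle through each edge of the
Hamiltonian cycle, and perturbs the weights in two rounds, one for each
kind of tie. We know of no other proof of the theorem.

Our aim is to prove the same theorem more simply. We observe that a
single flow-conserving vector with distinct entries breaks all ties at
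once, and that such a vector can be written explicitly. The extension
theorem, the auxiliary cycles, and the case analysis of ties are then
unnecessary, as is Hamiltonicity itself. The only outside result we use
in the proof is Euler's theorem on Eulerian cycles, which also
underlies~\cite{BeeSch22}. The encoder is the formula~\eqref{eq:enc}
below. It applies to any spanning tree, and its strings are shorter than
$q^{4\ell+1}$.

Several ingredients are borrowed. The plan of solving for the redundant
edges, perturbing, and shifting is that of~\cite{BeeSch22}, and its
first step goes back to~\cite{KiaPulMil16}. Scaling and shifting a
vector without changing its ranking appears in~\cite{RavSchYaa19}.
Fundamental cycles of a spanning tree are standard
(e.g.,~\cite[Sec.~II.3]{Bol98}). Using Latin squares as digits, in order
to obtain distinct entries with equal line sums, is the classical method
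of La Hire and Euler for magic squares (see~\cite{Eul1782}). Our
contribution is to adapt this method to the De Bruijn graph and use it
for tie breaking.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:sys} proves
the main theorem, and then treats optimality and string length.
Section~\ref{sec:conc} contains a summary and two open questions.

\section{Preliminaries}
\label{sec:pre}

We write $[n]\eqdef\{0,1,\dots,n-1\}$. The integers $q\geq 3$ and
$\ell\geq 2$ are arbitrary throughout. The names of the letters are
immaterial, so we take the alphabet to be $\Sigma=[q]$. An
\emph{$\ell$-gram} is an element of $\Sigma^\ell$.

\subsection{Strings, profiles, and balanced vectors}

The \emph{De Bruijn graph} $G_{q,\ell-1}=(V,E)$ has $V=\Sigma^{\ell-1}$
and $E=\Sigma^\ell$, where each $\ell$-gram is an edge from its prefix
of length $\ell-1$ to its suffix of length $\ell-1$. The graph is
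strongly connected, since any vertex can be reached by shifting in its
letters one at a time.

\begin{definition}
  The \emph{profile vector} of a string $s$ is the vector $p_s\in\R^E$
  in which $p_s(w)$ is the number of occurrences of $w$ in $s$, with $s$
  read cyclically. A vector $x\in\R^E$ is \emph{balanced} if
  \begin{equation}
    \label{eq:bal}
    \sum_{a\in\Sigma}x(av)=\sum_{b\in\Sigma}x(vb)
    \qquad\text{for all $v\in V$.}
  \end{equation}
\end{definition}

The two sides of~\eqref{eq:bal} are the weights entering and leaving
$v$. The balanced vectors form a linear space, which contains the
all-ones vector $\one$. Their connection with strings is well known.

\begin{lemma}
  \label{lem:euler}
  Every profile vector is balanced. Every balanced vector $x$ of
  positive integers is the profile vector of a string of length
  $\sum_{e\in E}x(e)$.
\end{lemma}
\begin{IEEEproof}
  For $x=p_s$, both sides of~\eqref{eq:bal} count the occurrences of $v$
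  in $s$. For the second claim, take $x(e)$ copies of each edge $e$.
  This multigraph is strongly connected, and each vertex has equal
  in-degree and out-degree. By Euler's theorem, some closed walk uses
  every copy exactly once. The first letters of its edges spell the
  required string.
\end{IEEEproof}

\subsection{Permutations and systematic codes}

For a finite set $A$, let $S_A$ be the set of bijections
$A\to[\abs{A}]$, called \emph{permutations} or rankings of $A$. If
$\pi\in S_A$ and $B\subseteq A$, then $\pi|_B\in S_B$ ranks the elements
of $B$ in the same order as $\pi$.

\begin{definition}
  A permutation $\pi\in S_E$ is \emph{feasible} if there is a string $s$
  such that $p_s(w)<p_s(w')$ whenever $\pi(w)<\pi(w')$. The set of
  feasible permutations is $\Phi_{q,\ell}$.
\end{definition}

\begin{definition}
  A \emph{code} is a non-empty set $\cC\subseteq S_E$, and its
  \emph{rate} is $R(\cC)\eqdef\log\abs{\cC}/\log(q^\ell!)$. It is
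  \emph{$[q^\ell,\abs{B}]$-systematic}, with \emph{information set}
  $B\subseteq E$, if $\pi\mapsto\pi|_B$ is a bijection from $\cC$ to
  $S_B$.
\end{definition}

\section{Optimal Systematic Codes from Spanning Trees}
\label{sec:sys}

The first subsection contains the entire proof of the main theorem. The
other two show that the codes cannot be enlarged and that their strings
are short. We use the abbreviations
\[ k\eqdef q^\ell-q^{\ell-1}+1,\qquad M\eqdef q^{\ell+1}. \]

\subsection{Construction}

We begin with the vector that breaks the ties.

\begin{lemma}
  \label{lem:z}
  There is a balanced vector $z$ whose entries are distinct elements of
  $[M]$.
\end{lemma}
\begin{IEEEproof}
  Let $\sigma:\Sigma\to\Sigma$ shift the letters smaller than $q/2$
  cyclically and fix the others. Since $q\geq 3$, at least two letters
  are smaller than $q/2$, so $\sigma(a)=a$ if and only if $2a\geq q$.
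  For $w=a\,w_1\dots w_{\ell-2}\,b\in E$, let $z(w)$ be the integer
  whose $\ell+1$ digits in base $q$ are
  \[
    b+a,\quad b-a,\quad b+\sigma(a),\quad
    b+a+w_1,\ \dots,\ b+a+w_{\ell-2},
  \]
  each reduced modulo $q$. (For $\ell=2$ only the first three are
  present.)

  If $a$ alone, or $b$ alone, runs over $\Sigma$, then so does every
  digit. Hence both sides of~\eqref{eq:bal} equal
  $\binom{q}{2}(1+q+\dots+q^\ell)$, and $z$ is balanced.

  To see that the entries are distinct, we recover $w$ from $z(w)$. The
  first two digits give $2a$ modulo $q$, and the first and third agree
  exactly when $2a\geq q$. As $0\leq 2a<2q$, this determines $a$. The
  first digit then gives $b$, and the digits after the third give
  $w_1,\dots,w_{\ell-2}$.
\end{IEEEproof}

By a \emph{spanning tree} we mean a set $T\subseteq E$ that forms a tree
on $V$ when directions are ignored. It has $q^{\ell-1}-1$ edges, so
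$\abs{E\setminus T}=k$. Any Hamiltonian cycle with one edge deleted is a
spanning tree, and that case of the next theorem
is~\cite[Th.~18]{BeeSch22}.

\begin{theorem}
  \label{th:main}
  Let $q\geq 3$, $\ell\geq 2$, let $T$ be a spanning tree of
  $G_{q,\ell-1}$, and let $B=E\setminus T$. For every $\pi\in S_B$ there
  is $\pi'\in\Phi_{q,\ell}$ with $\pi'|_B=\pi$. In particular,
  $\pi\mapsto\pi'$ is an injection $S_B\to\Phi_{q,\ell}$.
\end{theorem}
\begin{IEEEproof}
  For $e\in B$, walk along $e$ and return to the starting vertex by the
  path in $T$ (which is empty if $e$ is a loop). Let $c_e\in\R^E$ be $1$
  on the edges traversed forwards, $-1$ on those traversed backwards,
  and $0$ elsewhere. The walk is closed, so $c_e$ is balanced. Its only
  non-zero entry in $B$ is $c_e(e)=1$. With $z$ from Lemma~\ref{lem:z},
  define
  \begin{equation}
    \label{eq:enc}
    x\eqdef\one+z+M\sum_{e\in B}\pi(e)\,(\one+c_e).
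  \end{equation}

  This is a linear combination of balanced vectors, and its entries are
  positive integers because $\one+c_e$ is non-negative. By
  Lemma~\ref{lem:euler} it is a profile vector. Its entries are distinct
  modulo $M$, since those of $z$ are, so their ranking is a feasible
  permutation $\pi'$. Finally, for $e\in B$,
  \[ x(e)=1+M\binom{k}{2}+M\pi(e)+z(e), \]
  and $0\leq z(e)<M$. Thus $x$ orders $B$ as $\pi$ does, i.e.,
  $\pi'|_B=\pi$.
\end{IEEEproof}

Formula~\eqref{eq:enc} is also an efficient encoder. Up to a fixed
multiple of $\one$ it equals $My+z$, where
\begin{equation}
  \label{eq:y}
  y\eqdef\sum_{e\in B}\pi(e)\,c_e
\end{equation}
is balanced and agrees with $\pi$ on $B$. Equation~\eqref{eq:bal} at a
leaf of $T$ gives the value of $y$ on the tree edge at that leaf. We
delete the leaf from $T$ and repeat. Once $z$ has been tabulated, $x$ is
therefore computed in $O(q^\ell)$ arithmetic operations.

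\begin{example}
  Let $q=4$ and $\ell=2$, so that $M=64$ and $\sigma$ exchanges $0$ and
  $1$. We use the path and the message depicted
  in~\cite[Fig.~2]{BeeSch22}, with $A,C,G,T$ renamed $0,1,2,3$. The
  entry of the edge $ab$ is written in row $a$ and column $b$. The tree
  is $\{02,23,31\}$, shown in bold, and the other entries of $y$ are the
  message $\pi$:
  \[
  y=\begin{pmatrix}
    9&0&\mathbf{8}&6\\
    1&12&4&2\\
    8&3&10&\mathbf{8}\\
    5&\mathbf{4}&7&11
  \end{pmatrix},\quad
  z=\begin{pmatrix}
    1&22&43&60\\
    28&33&54&11\\
    42&63&0&21\\
    55&8&29&34
  \end{pmatrix},\quad
  64y+z=\begin{pmatrix}
    577&22&555&444\\
    92&801&310&139\\
    554&255&640&533\\
    375&264&477&738
  \end{pmatrix}.
  \]
  Every row and column of $z$ sums to $126$. The ties of $y$, at the
  values $4$ and $8$, are absent from $64y+z$.
  Formula~\eqref{eq:enc} further adds $1+64\binom{13}{2}$ to each entry,
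  which ensures positivity for all messages.
\end{example}

\begin{corollary}
  \label{cor:code}
  There is a $[q^\ell,k]$-systematic code
  $\cC_{q,\ell}\subseteq\Phi_{q,\ell}$, and so
  $\abs{\Phi_{q,\ell}}\geq k!$. Its rate tends to $1-\frac1q$ as
  $\ell\to\infty$ with $q$ fixed, and to $1$ as $q\to\infty$ with $\ell$
  fixed.
\end{corollary}
\begin{IEEEproof}
  The graph is connected, so it has a spanning tree. Let $\cC_{q,\ell}$
  be the image of the injection in Theorem~\ref{th:main}. From
  $\log n!=n\log n+O(n)$ and $\frac23q^\ell\leq k\leq q^\ell$ we get
  $R(\cC_{q,\ell})=k/q^\ell+O(1/\log q^\ell)$, which gives both limits.
\end{IEEEproof}

\subsection{Upper Bound}

Theorem~\ref{th:main} has a converse, and together they describe all
information sets. The argument follows~\cite[Th.~21]{BeeSch22}, except
that we use a connected component where that proof uses an isolated
vertex, which need not exist.

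\begin{theorem}
  \label{th:opt}
  A set $B\subseteq E$ is an information set of some systematic code in
  $\Phi_{q,\ell}$ if and only if $E\setminus B$ contains a spanning
  tree. In particular, every such set has $\abs{B}\leq k$, and the codes
  of Corollary~\ref{cor:code} are optimal.
\end{theorem}
\begin{IEEEproof}
  If $E\setminus B$ contains a spanning tree $T$, extend each ranking of
  $B$ to $E\setminus T$ in any way and apply Theorem~\ref{th:main}.

  Otherwise, $(V,E\setminus B)$ with directions ignored has a connected
  component $U\neq V$. Let $I$ be the set of edges of $G_{q,\ell-1}$
  from $V\setminus U$ to $U$, and $J$ the set of those from $U$ to
  $V\setminus U$. These are disjoint non-empty subsets of $B$.
  Summing~\eqref{eq:bal} over $v\in U$ gives
  $\sum_{e\in I}x(e)=\sum_{e\in J}x(e)$ for every balanced $x$, and
  $x=\one$ shows that $\abs{I}=\abs{J}$. Hence no feasible permutation
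  ranks all of $I$ below all of $J$, and $B$ is not an information set.
\end{IEEEproof}

\begin{remark}
  Non-systematic codes cannot improve the asymptotic rate, a point left
  open in~\cite{BeeSch22}. Indeed, a balanced vector is determined by
  its entries outside a spanning tree, so the $k$ vectors $c_e$ are a
  basis of the balanced vectors. By Lemma~\ref{lem:z}, each of the
  $m=\binom{q^\ell}{2}\geq k$ equations $x(w)=x(w')$ defines a
  hyperplane in this space. Profile vectors with different rankings lie
  in different regions, and $m$ hyperplanes cut $\R^k$ into at most
  $\sum_{i=0}^k\binom{m}{i}$ regions~\cite[Sec.~6.1]{Mat02}. Thus
  $\abs{\Phi_{q,\ell}}\leq(3m/k)^k\leq(3q^\ell)^k$. Together with
  Corollary~\ref{cor:code}, this gives
  $\lim_{\ell\to\infty}R(\Phi_{q,\ell})=1-\frac1q$.
\end{remark}

\subsection{String Length}

A bound on the length can be read directly from the encoder.

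\begin{theorem}
  \label{th:len}
  For every spanning tree and every message, a string with the profile
  vector~\eqref{eq:enc} has length less than $q^{4\ell+1}$.
\end{theorem}
\begin{IEEEproof}
  The entries of $\one+z$ are at most $M$, and those of $\one+c_e$ are
  at most $2$. Hence each of the $q^\ell$ entries of $x$ is at most
  $M+2M\binom{k}{2}\leq Mk^2<q^{3\ell+1}$.
\end{IEEEproof}

For every $\ell\geq 2$ this is below the bound $q^{5\ell}$
of~\cite[Th.~24]{BeeSch22}. For $\ell=2$, a separate bound of order
$q^6$ is stated in~\cite[Remark~25]{BeeSch22}. For completeness we
recover that order too, with no claim about the constant.

\begin{remark}
  Let $\ell=2$, and write edges as pairs of letters modulo $q$. Rename
  the letters so that the given Hamiltonian cycle $H$ consists of the
  edges $h_a=(a,a+1)$, and $T=H\setminus\{h_{q-1}\}$. For $a\in[q-1]$
  and $b\notin\{a+1,a+2\}$, let $g_{a,b}$ be $1$ on $h_a$ and $(a+1,b)$,
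  $-1$ on $(a,b)$, and $0$ elsewhere. This vector is balanced, and its
  support meets $H$ only in $h_a$. Each edge outside $H$ lies in at most
  two of these supports.

  Start from $10y$, with $y$ as in~\eqref{eq:y}, add $1$ along $H$, and
  add each $g_{a,b}$ with a coefficient from $\{0,\pm2\}$. Each
  $h_a\in T$ can independently be given any of $2q-3\geq q$ values, so
  we may make the $q$ entries on $H$ distinct. These entries are odd and
  all others are even. The entry of each $e\in B$ is within $4$ of
  $10\pi(e)$. Hence all entries are distinct, and $B$ is ordered by
  $\pi$. The $q^2$ entries are $O(q^4)$ in absolute value, so adding a
  suitable multiple of $\one$ gives the profile vector of a string of
  length $O(q^6)$.
\end{remark}

\section{Conclusion}
\label{sec:conc}

We have derived the main theorem of~\cite{BeeSch22} from one explicit
balanced vector with distinct entries. Since this vector depends on
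neither the message nor the information set, the encoder is an affine
function of the ranks, and any spanning tree can hold the redundancy.
The proof uses the assumption $q\geq 3$ only in the choice of $\sigma$.
The assumption cannot be dropped, because there are no feasible
permutations for $q=2$ and $\ell\geq 2$~\cite{RavSchYaa19}.

Two questions raised in~\cite{BeeSch22} are not settled here. One is the
exact number of feasible permutations. The other is the shortest string
length that suffices for an optimal systematic code. Distinct counts
force a length of $\Omega(q^{2\ell})$, which is still far from the bound
of Theorem~\ref{th:len}.

\end{document}
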